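\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LB}{\mathrm{LB}}
\begin{document}
\title{Vickrey Auctions with Quotas for Prior-Independent Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Chawla, Hartline, Malec and Sivan~\cite{CHMS13} studied truthful makespan minimization on a priori identical machines, allowing the mechanism a constant factor more machines than the benchmark. Whether a constant approximation is possible for every number of jobs has remained open. We give a prior-independent truthful mechanism that achieves one, for arbitrary job distributions, with slightly more than twice as many machines. Following Sivan and Syrgkanis~\cite{SS13}, we prove this for a population that is a mixture of groups, with machines recruited from each group. Under monotone hazard rates, identical machines need no recruits. For arbitrary distributions and no recruits, we improve the best known ratio on $m$ identical machines from $O(\log m/\log\log m)$ to $O(\sqrt{\log m})$, with truthfulness in expectation.
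\end{abstract}

\section{Introduction}

Scheduling on unrelated machines is the standard example of an objective that truthful mechanisms handle badly. There are $n$ jobs and $m$ machines, each machine privately knows its time for each job, and the goal is to minimize the makespan~\cite{NR01}. In the worst case no deterministic truthful mechanism has a ratio below $m$~\cite{CKK23}. Chawla et al.~\cite{CHMS13} proposed a way around such bounds, in the spirit of Bulow and Klemperer~\cite{BK96}. The times are independent random variables, and their distribution depends on the job but not on the machine. The mechanism does not know the distributions, but it has more machines than the optimal schedule it is compared with. With twice as many machines they obtain an $O(n/m)$ approximation, which is constant only when there are few jobs per machine. Can a constant factor more machines give a constant approximation for \emph{every} number of jobs? Our main result is that it can.

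\paragraph{Mixtures of groups.}
We work in a more general model, adapted from the study of irregular auctions by Sivan and Syrgkanis~\cite{SS13}. They write a bidder's distribution as a mixture of $k$ well-behaved groups and recruit from every group. In the analysis they reveal each bidder's group, which the mechanism never needed to know. We do the same with machines. A group is a product distribution over the jobs, and the machines' groups may be drawn in any correlated way. So machines need not be identically distributed, and one machine's times may be correlated across jobs. The model of~\cite{CHMS13} is the case $k=1$.

Once the groups are revealed, the recruits serve two purposes. They keep Vickrey prices comparable to the times available to the benchmark. They also give each machine many exchangeable competitors, so that no machine is likely to win any given job. What remains is to stop an unlucky machine from winning several large jobs, without knowing beforehand which jobs are large.

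\begin{example}[Heavy jobs among light ones]
Take $m$ heavy jobs with times uniform on $[1,2]$ and $m^2$ light jobs with times uniform on $[0,1/m]$. The optimal makespan is at most $3$. The VCG mechanism gives each job to its fastest machine. With $O(m)$ machines, some machine then receives $\Omega(\log m/\log\log m)$ heavy jobs. A limit on the number of jobs per machine, as in~\cite{CHMS13}, does not help, because the light jobs force the limit to be $\Omega(m)$.

Our mechanism limits, for every $y$, the number of jobs that a machine may take \emph{at a price of at least $y$}. Both the prices and the limits come from the other machines' bids, so the machine cannot manipulate them. In this example they allow it two heavy jobs and $\Theta(m)$ light ones. In every instance only $O(m)$ jobs are turned away in expectation, and a second pool of machines absorbs them.
\end{example}

\subsection*{Our Results}

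\paragraph{First result (Main result, Section~\ref{sec:targeted}): Targeted recruitment.}
With $2(m+\lceil\varepsilon m\rceil+1)$ machines from each group, our mechanism is a $10(1+1/\varepsilon)^2$ approximation to the optimal makespan of the original $m$ machines. The factor does not depend on $n$, $m$, $k$ or the distributions. The mechanism is dominant strategy truthful, runs in polynomial time, and uses randomness only to break ties.

\paragraph{Second result (Section~\ref{sec:untargeted}): Non-targeted recruitment.}
Suppose machines are i.i.d.\ draws from a mixture in which every group has weight at least $\delta$. Then $O((m+\log k)/\delta)$ machines from the same mixture give a constant approximation, and nobody has to identify the groups.

\paragraph{Third result (Section~\ref{sec:mhr}): No recruits under monotone hazard rates.}
For a priori identical machines whose times have monotone hazard rates (MHR), we get a constant approximation with the original machines alone. The jobs may have different distributions, and $n$ is arbitrary.

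\paragraph{Fourth result (Section~\ref{sec:tie}): No recruits for arbitrary distributions.}
For a priori identical machines, a second prior-independent mechanism is truthful in expectation and is an $O(\sqrt{\log m})$ approximation. We do not know whether a constant is possible when there are neither recruits nor assumptions on the distributions.

\begin{remark}
Neither mechanism uses the distributions. So the first, third and fourth results also hold when their hypotheses are met only conditionally on a hidden state. For instance, each time may be the product of a job size and an independent noise term, with the sizes correlated arbitrarily.
\end{remark}

\paragraph{Related Work.}
The closest work is~\cite{CHMS13}. Besides the $O(n/m)$ bound, it treats the case where $n\ge m\log m$ and all jobs have the same distribution. There it obtains $O(\sqrt{\log m})$ with three times as many machines, and a constant with an $O(\log\log m)$ factor more machines. Under MHR the latter gives $O((\log\log m)^2)$ without extra machines. We take three things from that paper: the use of two pools, the bounded overload mechanism that we run on the second pool, and the analysis of that mechanism by inserting one job last. The new ingredient is the first stage, where price-dependent quotas replace their single reserve price. For $n=O(m)$ their bound needs slightly fewer machines than ours.

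Giannakopoulos and Kyropoulou~\cite{GK17} show that without extra machines the ratio of VCG is $\Theta(\log m/\log\log m)$. To our knowledge this was the best bound for general $n$ and non-identical jobs, even with a constant factor more machines. They also obtain a constant for $n\ge m\ln m$ i.i.d.\ MHR jobs. Mu'alem~\cite{M26} studies how extra machines help VCG. Daskalakis and Weinberg~\cite{DW15} use the prior to approximate the best Bayesian truthful mechanism, which is a weaker benchmark than ours. In the worst case, even truthfulness in expectation cannot beat $(m+1)/2$~\cite{ACKKS26,L26,WXZ26}. Our fourth result truncates the inverse-square rule of Christodoulou et al.~\cite{CKK10} and rounds it as Lavi and Swamy~\cite{LS09} do. Recruiting from each group to raise auction revenue also appears in~\cite{HR09,RTY12}.

\section{Preliminaries}

\paragraph{Basic model.}
Machine $i$ needs time $T_{ij}\ge0$ for job $j$ and reports a bid $b_{ij}$. A mechanism assigns each job to exactly one machine and pays the machines. A machine's load is the total time of its jobs, and its utility is its payment minus its load. A mechanism is \emph{truthful} if reporting the true times maximizes utility for all bids of the others and all outcomes of the mechanism's coins. It is \emph{truthful in expectation} if this holds on average over the coins. Performance is evaluated at truthful bids.

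\paragraph{Distributions.}
Group $t\in\{1,\dots,k\}$ is a product distribution $G_t=G_{t1}\times\dots\times G_{tn}$. Each machine has a \emph{label} naming its group, and the labels have an arbitrary joint distribution. Given the labels, the machines draw their times independently from their groups. We write
\[
\phi_j(y)=\prod_{t=1}^k\Pr_{T\sim G_{tj}}[T>y].
\]

\paragraph{Makespan objective.}
The makespan is the largest load. The benchmark $\OPT$ is the expected minimum makespan of the original $m$ machines, with all times known and no incentive constraints. We assume that it is finite. Let $Y_1^m,\dots,Y_n^m$ be independent with $\Pr[Y^m_j>y]=\phi_j(y)^m$. Thus $Y_j^m$ is the best time for job $j$ among $m$ machines from each group. Put
\[
A_m=\E\big[\max_jY^m_j\big],\qquad W_m=\frac1m\sum_j\E[Y^m_j],\qquad \LB_m=\max\{A_m,W_m\}.
\]

\begin{lemma}\label{lem:lb}
$\OPT\ge\LB_m$.
\end{lemma}
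\begin{proof}
Reveal the labels. No group has more than $m$ machines, so $\mu_j=\min_iT_{ij}$ stochastically dominates $Y_j^m$. The $\mu_j$ are now independent. Every schedule has makespan at least $\max_j\mu_j$ and at least $\frac1m\sum_j\mu_j$. The bound therefore holds for each label profile, and hence on average.
\qed\end{proof}

\begin{lemma}\label{lem:max}
Let $\gamma\ge1$, and let $Z_j\ge0$ be possibly dependent variables with $\Pr[Z_j>y]\le\gamma\phi_j(y)^m$ for all $j$ and $y\ge 0$. Then $\E[\max_jZ_j]\le1.6\gamma A_m$ and $\sum_j\E[Z_j]\le\gamma mW_m$.
\end{lemma}
\begin{proof}
Let $\Phi(y)=\sum_j\phi_j(y)^m$. By independence,
\begin{equation}\label{eq:gap}
\Pr\big[\max_jY_j^m>y\big]\ge1-e^{-\Phi(y)}\ge\min\{1,\Phi(y)\}/1.6 .
\end{equation}
A union bound gives $\Pr[\max_jZ_j>y]\le\gamma\min\{1,\Phi(y)\}$. Integrating over $y$ proves the first claim. Integrating the hypothesis proves the second.
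\qed\end{proof}

\section{Targeted Recruitment and the Non-i.i.d.\ Setting}\label{sec:targeted}

This section describes the quota mechanism and proves the main result.

\begin{theorem}\label{thm:main}
Consider $m$ machines whose distributions are arbitrary mixtures of $k$ groups. Let $\varepsilon>0$, $d=\lceil\varepsilon m\rceil+1$ and $h=m+d$. Recruit machines from these groups and form two pools, each containing at least $h$ machines from every group. The quota mechanism with parameters $(h,d)$ is truthful, and its expected makespan is at most $10(1+1/\varepsilon)^2\,\OPT$.
\end{theorem}

The original machines may be placed in either pool. For $k=1$ the theorem uses $2h$ machines in total.

\paragraph{The quota mechanism.}
The parameters are integers $h>d\ge2$. The pools $P$ and $Q$ are disjoint, and each has at least $h$ machines. Let $q(N)=\lceil2N/h\rceil$.

\begin{enumerate}
\item \emph{Winners.} Each job is won by its lowest bidder in $P$. Ties are broken by a uniformly random order of $P$, drawn independently for each job. Let $E_i$ be the set of jobs won by $i$.

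\item \emph{Prices and quotas.} For $i\in P$, let $p_{ij}$ and $s_{ij}$ be the lowest and second lowest bids for job $j$ in $P\setminus\{i\}$. Let $N_i(y)=|\{j:s_{ij}\ge y\}|$. A set $S$ of jobs is \emph{allowed} for $i$ if
\begin{equation}\label{eq:quota}
|\{j\in S:p_{ij}\ge y\}|\le q(N_i(y))\qquad\text{for all }y\ge0 .
\end{equation}

\item \emph{First pool.} Machine $i$ receives an allowed set $S_i\subseteq E_i$ that maximizes $\sum_{j\in S_i}(p_{ij}-b_{ij})$. The summands are non-negative, so we take $S_i$ to be inclusion-maximal among the allowed subsets of $E_i$. The machine is paid $\sum_{j\in S_i}p_{ij}$.

\item \emph{Second pool.} Let $D$ be the set of remaining jobs and $\kappa=\lceil|D|/d\rceil$. Assign $D$ to $Q$ so as to minimize the total reported time, with at most $\kappa$ jobs per machine. Use VCG payments.
\end{enumerate}

The sets constrained in~\eqref{eq:quota} are nested, so the allowed sets form a matroid and the greedy algorithm implements Step 3. Step 4 is a minimum cost flow problem. It stays feasible when any one machine is removed, since $h-1\ge d$. Its VCG payments are therefore well defined.

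\begin{lemma}\label{lem:truth}
The quota mechanism is truthful, and truthful machines have non-negative utility.
\end{lemma}
\begin{proof}
Let $i\in P$. Its prices and allowed sets do not depend on its bids. Whatever it reports, its utility is $\sum_{j\in S}(p_{ij}-T_{ij})$ for some allowed $S$. Under a truthful report, every job outside $E_i$ has $p_{ij}\le T_{ij}$. Subsets of allowed sets are allowed, so $S_i$ maximizes utility over all allowed sets, including the empty one.

A machine in $Q$ has no influence on $D$ or $\kappa$. It faces a VCG mechanism with Clarke payments over a fixed set of assignments.
\qed\end{proof}

The approximation guarantee rests on a lemma about a single label profile.

\begin{lemma}\label{lem:main}
Fix labels for which each pool contains at least $h$ machines from every group. Let $m=h-d$ and $\beta=(h-1)/(d-1)$. The expected makespan of the quota mechanism is at most $10\beta^2\LB_m$.
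\end{lemma}
\begin{proof}
Let $u_j$ and $v_j$ be the second and third lowest times for job $j$ in $P$. For all $i\in P$ and all $j$,
\begin{equation}\label{eq:order}
u_j\le s_{ij}\le v_j,\qquad\text{and}\qquad T_{ij}\le p_{ij}=u_j\ \text{ if }j\in E_i .
\end{equation}
Note also that $h/d\le\beta$.

\medskip\noindent\emph{Loads in the first pool.}
We have $q(N)\le\mathbf 1[N\ge1]+2N/h$. By~\eqref{eq:quota} and~\eqref{eq:order}, the load of any $i\in P$ is at most
\[
\sum_{j\in S_i}p_{ij}\le\int_0^\infty q(N_i(y))\,dy
\le\max_js_{ij}+\frac2h\sum_js_{ij}
\le\max_jv_j+\frac2h\sum_jv_j .
\]
The right side does not depend on $i$.

To bound $v_j$, form $h$ disjoint rows of machines in $P$, each with one machine from every group. Call a row slow if all its times for job $j$ exceed $y$. A uniformly random set of $m$ rows is entirely slow with probability $\phi_j(y)^m$. If $v_j>y$, at most two rows are not slow. The random set then avoids them with probability at least $\frac{d(d-1)}{h(h-1)}\ge\beta^{-2}$. Hence $\Pr[v_j>y]\le\beta^2\phi_j(y)^m$. By Lemma~\ref{lem:max}, the expected largest load in $P$ is at most
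\begin{equation}\label{eq:first}
1.6\beta^2A_m+2\beta^2W_m .
\end{equation}

\noindent\emph{The number of remaining jobs.}
Condition on $u_1,\dots,u_n$, and renumber the jobs in non-increasing order of $u_j$. Let $X_i(r)$ be the number of jobs among the first $r$ that machine $i$ wins. Call job $r$ an \emph{excess} job if its winner $i$ has $X_i(r)>q(r)$.

We claim that $|D|$ is at most the number of excess jobs. Fix $i$ with $a=|E_i\setminus S_i|>0$. By maximality of $S_i$, each $j\in E_i\setminus S_i$ has a threshold $y_j\le p_{ij}$ at which~\eqref{eq:quota} is tight for $S_i$. Let $y$ be the smallest of these thresholds. All $a$ of these jobs have price at least $y$, so
\[
|\{j\in E_i:p_{ij}\ge y\}|=q(N_i(y))+a .
\]
Let $r=|\{j:u_j\ge y\}|$. By~\eqref{eq:order}, the left side equals $X_i(r)$, and $r\le N_i(y)$. Thus $X_i(r)\ge q(r)+a$. Since $q$ is non-decreasing, the last $a$ jobs that $i$ wins among the first $r$ are excess jobs. Summing over $i$ proves the claim.

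Given the labels, different jobs have independent times and independent tie-breaking orders. So the winners remain independent after conditioning on the $u_j$. Swapping two machines of one group preserves $u_j$, as well as the joint distribution of the times and the order for job $j$. Every machine belongs to a group with at least $h$ members in $P$. Each machine therefore wins each job with conditional probability at most $1/h$.

Now condition also on the winner $i$ of job $r$. Then $\E[2^{X_i(r-1)}]\le(1+1/h)^{r-1}\le e^{r/h}$. Job $r$ is an excess job exactly when $X_i(r-1)\ge q(r)$. By Markov's inequality this has probability at most $e^{r/h}2^{-2r/h}$. It follows that
\begin{equation}\label{eq:left}
\E|D|\le\sum_{r\ge1}(e/4)^{r/h}\le\frac h{\ln(4/e)}\le2.6h .
\end{equation}

\noindent\emph{Loads in the second pool.}
Condition on a non-empty $D$. This does not affect the times in $Q$. Let $\sigma$ be the assignment of Step 4, and for $j\in D$ let $Z_j=T_{\sigma(j)j}$. Let $\sigma_{-j}$ be a cheapest assignment of $D\setminus\{j\}$ under the same limit $\kappa$, chosen without looking at the times of job $j$. Call a machine full if $\sigma_{-j}$ gives it $\kappa$ jobs. There are at most $(|D|-1)/\kappa<d$ full machines.

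Removing $j$ from $\sigma$ gives a feasible assignment of $D\setminus\{j\}$. Adding $j$ to $\sigma_{-j}$ on a machine $i$ that is not full gives a feasible assignment of $D$. Hence
\begin{equation}\label{eq:last}
Z_j\le\mathrm{cost}(\sigma)-\mathrm{cost}(\sigma_{-j})\le T_{ij}\qquad\text{whenever $i\in Q$ is not full.}
\end{equation}
Each group has at least $h-d=m$ machines in $Q$ that are not full, and the set of full machines is independent of the times of job $j$. So $\Pr[Z_j>y]\le\phi_j(y)^m$.

Every load in $Q$ is at most $\kappa\max_{j\in D}Z_j$. By Lemma~\ref{lem:max}, the conditional expectation of this quantity is at most $1.6\kappa A_m$. By~\eqref{eq:left}, $\E[\kappa]\le1+2.6\beta$. Adding~\eqref{eq:first}, the expected makespan is at most
\[
\big(3.6\beta^2+4.16\beta+1.6\big)\LB_m\le10\beta^2\LB_m .
\]
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Truthfulness is Lemma~\ref{lem:truth}. We have $\beta=1+m/(d-1)\le1+1/\varepsilon$. Reveal all labels. The mechanism does not read them, so Lemma~\ref{lem:main} applies to every profile. Averaging over profiles and using Lemma~\ref{lem:lb} gives the bound.
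\qed\end{proof}

\paragraph{A dominant group.}
Suppose $G_{1j}$ is stochastically no larger than $G_{tj}$ for all $t$ and $j$. The proof of Lemma~\ref{lem:lb} then works with $\LB_m$ computed from group $1$ alone. Running the mechanism on just $2h$ machines from group $1$ gives the same guarantee, however many other groups there are.

\section{Non-Targeted Recruitment and the i.i.d.\ Mixture Setting}\label{sec:untargeted}

We next let all machines, original and recruited, be i.i.d.\ draws from $\sum_t\pi_tG_t$, where every $\pi_t\ge\delta$. A large sample is likely to contain enough machines from each group. In the revenue setting of~\cite{SS13} the remaining samples can be ignored. Here they can have a very large makespan and need a separate bound.

\begin{theorem}\label{thm:untargeted}
Let $L=\lceil16(m+\ln k)/\delta\rceil$, and draw two pools of $2L$ machines each from the mixture. The quota mechanism with $h=2m+1$ and $d=m+1$ has expected makespan at most $42\,\OPT$.
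\end{theorem}
\begin{proof}
Split each pool into two halves of size $L$. Let $\mathcal B$ be the event that the first half of some pool has fewer than $h$ machines from some group. Each of these $2k$ counts has mean at least $\delta L\ge2h$. A Chernoff bound gives $\Pr[\mathcal B]\le2ke^{-\delta L/8}\le2e^{-2m}$. For label profiles outside $\mathcal B$, Lemma~\ref{lem:main} applies with $\beta=2$. By Lemma~\ref{lem:lb} they contribute at most $40\,\OPT$.

On $\mathcal B$ we bound the makespan by the total time used. Let $Z_j^P$ and $Z_j^Q$ be the $d$-th lowest times for job $j$ in the second halves of $P$ and $Q$. A job assigned in $P$ goes to its fastest machine there, so it takes at most $Z_j^P$. A job assigned in $Q$ takes at most $Z_j^Q$, by~\eqref{eq:last} and because fewer than $d$ machines are full. Neither fact depends on the labels. Both variables are independent of $\mathcal B$.

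If $Z_j^P>y$, at most $m$ of the $L$ machines have time at most $y$ for job $j$. Since $L\ge3m$, a uniformly random set of $m$ of the $L$ machines avoids them with probability at least $2^{-m}$. That set is distributed as the original market. Hence $\E[Z^P_j]\le2^m\E[\mu_j]$, where $\mu_j$ is the best time for job $j$ in the original market. The same holds for $Z_j^Q$. As $\sum_j\E[\mu_j]\le m\,\OPT$, the event $\mathcal B$ contributes at most
\[
2e^{-2m}\cdot2\cdot2^m\,m\,\OPT\le2\,\OPT .
\]
\qed\end{proof}

\section{No Extra Machines for MHR Distributions}\label{sec:mhr}

A distribution has a monotone hazard rate if $\Lambda(y)=-\ln\Pr[T>y]$ is convex on $[0,\infty)$ and $\Lambda(0)=0$. For such distributions, shrinking the market by a constant factor changes $\LB_m$ by a constant factor, as observed in~\cite{CHMS13} for $k=1$. The original machines can then play the part of the recruits.

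\begin{theorem}\label{thm:mhr}
Suppose every $G_{tj}$ is MHR, and the $m$ original machines are split into two pools that each contain at least $h\ge4$ machines from every group. The quota mechanism with $d=\lceil h/2\rceil$ has expected makespan $O((m/h)^2)\,\OPT$. In particular, for $k=1$ there is a prior-independent truthful $O(1)$ approximation with no extra machines.
\end{theorem}
\begin{proof}
Let $m'=\lfloor h/2\rfloor$ and $\rho=m/m'$, so that $1\le\rho\le2.5m/h$. Since $\beta\le3$, Lemma~\ref{lem:main} bounds the expected makespan by $90\,\LB_{m'}$.

Convexity gives $\Lambda(\rho y)\ge\rho\Lambda(y)$ for each $G_{tj}$. Hence $\phi_j(\rho y)^{m'}\le\phi_j(y)^m$, which says that $Y_j^{m'}$ is stochastically dominated by $\rho Y_j^m$. So $A_{m'}\le\rho A_m$ and $W_{m'}\le\rho^2W_m$. Lemma~\ref{lem:lb} now gives the bound $90\rho^2\,\OPT$.

For $k=1$ and $m\ge8$, take $h=\lfloor m/2\rfloor$. For $m<8$ use VCG, whose ratio is at most $m$.
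\qed\end{proof}

\section{No Extra Machines for Arbitrary Distributions}\label{sec:tie}

Finally we take $k=1$ and drop both the recruits and the MHR assumption.

\begin{theorem}\label{thm:tie}
For $m\ge3$ a priori identical machines, there is a prior-independent mechanism that is truthful in expectation and has expected makespan $O(\sqrt{\log m})\,\OPT$.
\end{theorem}

We use the following rounding result~\cite{KMPS09,LS09}. Given times $b_{ij}$ and a fractional assignment $x$, one can sample in polynomial time an integral assignment that gives job $j$ to machine $i$ with probability $x_{ij}$. In every outcome the load of machine $i$ is at most $\sum_jx_{ij}b_{ij}+\max\{b_{ij}:x_{ij}>0\}$.

\begin{proof}
Let $\alpha=\sqrt{\ln m}$ and $\mu_j=\min_ib_{ij}$. If $\mu_j=0$, split job $j$ equally among its zero bidders. Otherwise let $x_{ij}$ be proportional to $b_{ij}^{-2}\,\mathbf 1[b_{ij}\le\alpha\mu_j]$. Round $x$ as above.

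Raising $b_{ij}$ cannot increase the weight of $i$ or decrease the weight of another machine. So $x_{ij}$ is non-increasing in $b_{ij}$, and it vanishes for large $b_{ij}$. It does not depend on bids for other jobs. Paying $b_{ij}x_{ij}(b_{ij})+\int_{b_{ij}}^\infty x_{ij}(z)\,dz$ for each job therefore makes the mechanism truthful in expectation~\cite{AT01}.

Rounding adds at most $\alpha\max_j\mu_j$ to the makespan, which is at most $\alpha\,\OPT$ in expectation. It remains to bound the fractional loads $\sum_j\ell_{ij}$, where $\ell_{ij}=x_{ij}T_{ij}$. The definition of $x$ gives
\begin{equation}\label{eq:frac}
\ell_{ij}\le\mu_j\qquad\text{and}\qquad\sum_i\ell_{ij}\le\alpha\mu_j .
\end{equation}
We may assume $\OPT>0$. Put $\tau=2\,\OPT$, $K=\alpha^2/8$ and $\psi_j(y)=\Pr[\mu_j>y]=\phi_j(y)^m$. Markov's inequality gives $\Pr[\max_j\mu_j>\tau]\le1/2$, so $\sum_j\psi_j(\tau)\le\ln2<1$ by the first inequality in~\eqref{eq:gap}. We classify the jobs by their realized times. Job $j$ is \emph{huge} if $\mu_j>\tau$. It is \emph{scarce} if $\tau/\alpha<\mu_j\le\tau$ and fewer than $K$ machines have $T_{ij}\le\tau$. Otherwise it is \emph{ordinary}.

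\medskip\noindent\emph{Huge jobs.}
By~\eqref{eq:frac}, they add at most $\sum_j\mu_j\mathbf 1[\mu_j>\tau]$ to any load. By~\eqref{eq:gap}, the expectation of this sum is
\[
\tau\sum_j\psi_j(\tau)+\int_\tau^\infty\sum_j\psi_j(y)\,dy\le\tau+1.6A_m\le4\,\OPT .
\]

\noindent\emph{Ordinary jobs.}
We claim that $\ell_{ij}\le3\tau/\alpha$. If $\mu_j\le\tau/\alpha$, this follows from~\eqref{eq:frac}. Otherwise at least $K$ machines have time at most $\tau<\alpha\mu_j$. For a machine $i$ of positive weight, the total weight is then at least $K/\tau^2$ and at least $T_{ij}^{-2}$. It is thus at least their geometric mean $\sqrt K/(\tau T_{ij})$. This gives $\ell_{ij}\le\tau/\sqrt K\le3\tau/\alpha$.

\medskip\noindent\emph{Scarce jobs.}
Only jobs with $\psi_j(\tau/\alpha)>0$ can be scarce. For these let $a_j=\Pr[T_{ij}\le\tau\mid T_{ij}>\tau/\alpha]$. Given $\mu_j>\tau/\alpha$, the number of machines with time at most $\tau$ is binomial with parameters $m$ and $a_j$.

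If $ma_j\ge2K$, a Chernoff bound shows that $j$ is scarce with probability at most $\psi_j(\tau/\alpha)e^{-K/4}=\psi_j(\tau/\alpha)m^{-1/32}$. If $ma_j<2K$, then $a_j\le1/2$, and the probability is at most
\[
\psi_j(\tau/\alpha)=\psi_j(\tau)(1-a_j)^{-m}\le\psi_j(\tau)e^{4K}=\psi_j(\tau)\sqrt m .
\]
Since $\sum_j\E[\mu_j]\le m\,\OPT$, Markov's inequality gives $\sum_j\psi_j(\tau/\alpha)\le\alpha m/2$. The expected number of scarce jobs is therefore at most $\frac\alpha2m^{31/32}+\sqrt m\le2\alpha m^{31/32}$.

\medskip\noindent\emph{The largest load.}
Let $\ell'_{ij}$ equal $\ell_{ij}$ if $j$ is not huge, and $0$ otherwise. For fixed $i$ these variables are independent across jobs. Let $\theta=\alpha/\tau$. Then $\theta\ell'_{ij}\le3$ for an ordinary job and $\theta\ell'_{ij}\le\alpha$ for a scarce one. By symmetry among the machines and~\eqref{eq:frac},
\[
\sum_j\E\big[\ell_{ij}\mathbf 1[j\text{ ordinary}]\big]\le\alpha\,\OPT,\qquad
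\sum_j\E\big[\ell_{ij}\mathbf 1[j\text{ scarce}]\big]\le2\alpha^2\tau m^{-1/32}.
\]
Using $\ln z\le z-1$ and $e^z-1\le ze^z$, we obtain
\[
\ln\E\Big[e^{\theta\sum_j\ell'_{ij}}\Big]\le\sum_j\E\big[e^{\theta\ell'_{ij}}-1\big]
\le\frac{e^3}2\alpha^2+2\alpha^3e^{\alpha-\alpha^2/32}=O(\alpha^2).
\]
By Jensen's inequality and a sum over the machines,
\[
\E\Big[\max_i\sum_j\ell'_{ij}\Big]\le\frac{\ln m+O(\alpha^2)}{\theta}=O(\alpha)\,\OPT .
\]
Adding the huge jobs and the rounding term completes the proof.
\qed\end{proof}

\end{document}
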